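\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
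\renewcommand{\phi}{\varphi}

\begin{document}
\title{Prescribed Levi-Civita Ricci curvature on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yang showed that the first Levi-Civita Ricci form of a Hermitian metric represents the first Aeppli-Chern class. We prove the converse on every compact K\"ahler manifold of dimension at least three: each real representative of this class, closed or not, is the first Levi-Civita Ricci form of some Hermitian metric. On these manifolds, each closed real $2$-form in the first Chern class is also the Bismut Ricci form of some Hermitian metric. Both results follow from a characterization of Lee forms modulo $d^c$-exact forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$. The Levi-Civita connection induces a metric connection on $T^{1,0}M$. The $(1,1)$-part of the trace of its curvature is the \emph{first Levi-Civita Ricci form} $\fR^{(1)}$. Unlike the first Chern-Ricci form $\Theta^{(1)}$, it need not be closed. It is $\p\bp$-closed, so it has a class in
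$$H^{1,1}_A(M)=\frac{\operatorname{Ker}\p\bp\cap\Om^{1,1}(M)}{\p\Om^{0,1}(M)+\bp\Om^{1,0}(M)}.$$
The class of $\Theta^{(1)}$ in this group is the \emph{first Aeppli-Chern class} $c_1^{AC}(M)$. As in \cite{LY17}, we omit the factor $2\pi$ from Chern classes.

\begin{theorem}[{\cite[Theorem 1.2]{LY17}}]\label{LY}
Every Hermitian metric satisfies
$$\fR^{(1)}=\Theta^{(1)}-\tfrac12(\p\p^*\omega+\bp\bp^*\omega).$$
In particular, $\fR^{(1)}$ represents $c_1^{AC}(M)$.
\end{theorem}

\subsection{The range of the first Levi-Civita Ricci curvature}

For $\Theta^{(1)}$, every real representative of the first Bott-Chern class is attained. This holds among K\"ahler metrics by Yau \cite{Yau}, among Hermitian metrics of the form $\omega+\sq\p\bp u$ by Tosatti and Weinkove \cite{TW}, and among Gauduchon metrics by Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW}. Liu and Yang asked for an analogue for $\fR^{(1)}$ in \cite[Problem 1.8]{LY17}. The existence question contained in their problem is the following.

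\begin{problem}\label{problem}
Is every real representative $\eta$ of $c_1^{AC}(M)$ the first Levi-Civita Ricci form of a Hermitian metric?
\end{problem}

\noindent Later work has concentrated on $\eta=0$. Solutions were constructed on Hopf manifolds and on related spaces \cite{LY17,HLY,Co}, and obstructions were found on complex surfaces \cite{LY18,HLY}. See \cite{WY,BS} for the other Gauduchon connections. The integral formula of \cite{HLY} shows that the answer to Problem \ref{problem} is negative whenever $M$ has no balanced metric (Remark \ref{balanced}). On a K\"ahler manifold, Yau's theorem gives the closed representatives. To our knowledge, the problem for general $\eta$ has not been answered positively on any compact manifold of dimension at least two. Our main result makes Theorem \ref{LY} an equivalence.

\begin{theorem}\label{main}
Let $M$ be a compact K\"ahler manifold of dimension $n\ge3$. A smooth real $(1,1)$-form is the first Levi-Civita Ricci form of a Hermitian metric on $M$ if and only if it represents $c_1^{AC}(M)$.
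\end{theorem}

\noindent There is no condition on the size or the sign of the form, and $M$ need not be projective.

\subsection{Ricci forms of canonical connections and Lee forms}

The whole curvature $2$-form can in fact be prescribed. Let $\Ric^t(\omega)$ be the Ricci form of the canonical connection of Gauduchon \cite{Ga97} with parameter $t$. The values $t=1,0,-1$ give the Chern connection, the induced Levi-Civita connection and the Bismut connection. The form $\Ric^t$ is closed and represents $c_1(M)\in H^2_{dR}(M)$.

\begin{theorem}\label{ricci}
Let $M$ be a compact K\"ahler manifold of dimension $n\geq3$, and let $t\neq1,-\frac1{n-1}$. Every closed real $2$-form representing $c_1(M)$ is equal to $\Ric^t(\omega)$ for some Hermitian metric $\omega$. This applies in particular to the Levi-Civita and Bismut connections.
\end{theorem}

\noindent Metrics with $\Ric^{-1}=0$ are studied, for example, in \cite{GGP,Ba}.

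The \emph{Lee form} $\theta$ of $\omega$ is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. Both theorems are consequences of the next one.

\begin{theorem}\label{lee}
Let $M$ be a compact K\"ahler manifold of dimension $n\geq3$, and let $a$ be a real $1$-form. The following are equivalent:
\begin{enumerate}
\item $a+d^cf$ is the Lee form of a Hermitian metric for some $f\in C^\infty(M,\R)$;
\item $a^{0,1}$ is either $\bp$-exact or not $\bp$-closed.
\end{enumerate}
\end{theorem}

\begin{remark}
Our method leaves Problem \ref{problem} open on K\"ahler surfaces and on non-K\"ahler balanced manifolds. Also, \cite[Problem 1.8]{LY17} asks in addition that the metric differ from a given one by a form $\p\gamma+\bp\bar\gamma$. We do not obtain this normalization.
\end{remark}

\subsection{The method}

We solve $d\Om=(a+d^cf)\wedge\Om$ for a function $f$ and a positive $(n-1,n-1)$-form $\Om$. First we find a one-parameter family of real hypersurfaces $\{\phi=\sigma\}$ with indefinite Levi form, on which a scalar inequality holds. We call it a \emph{band}. On the band we take $f$ close to $\lambda\phi$ with $\lambda$ large. The equation is then almost algebraic, and the inequality is what makes its solution positive. On the two sides of the band we perturb closed positive forms that decay rapidly. The K\"ahler hypothesis is needed only to find the band.

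Several tools are borrowed. The band is built from the approximately holomorphic sections of Donaldson \cite{Do} and Auroux \cite{Au}, in the transcendental setting of Laeng and Popovici \cite{Po}. We also use Rumin's reduction of forms on contact manifolds \cite{Ru}, convexity in the sense of Andreotti and Grauert \cite{AG}, and Witten's deformation of the Laplacian \cite{Wi}. The idea of inverting an underdetermined operator by algebraic operations is Gromov's \cite{Gr}.

\medskip
Section \ref{basic} fixes the notation and defines bands. Section \ref{bands} constructs them. The equation is solved on the band in Section \ref{inside} and away from it in Section \ref{outside}. Theorems \ref{main}, \ref{ricci} and \ref{lee} are proved in Section \ref{proofs}. Section \ref{appendix} is an appendix on a degenerate parabolic equation. Symbols introduced in Sections \ref{bands}--\ref{outside} are local to their section.

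\section{Background materials}\label{basic}

\subsection{Lee forms and Ricci forms}

We put $Ja=\sq(a^{0,1}-a^{1,0})$ on $1$-forms, $d^c=\sq(\bp-\p)$ and $d_\theta=d-\theta\wedge{}$. Thus $d_\theta^2=-d\theta\wedge{}$. A real $(n-1,n-1)$-form $\Om$ is \emph{positive} if $b\wedge Jb\wedge\Om>0$ for all real covectors $b\neq0$. The positive forms are exactly the powers $\omega^{n-1}$ of Hermitian metrics \cite{Mi}. If $d_\theta\Om=0$, then
\begin{equation}\label{ddc}
d^c\Om=J\theta\wedge\Om,\qquad dd^c\Om=(dJ\theta+\theta\wedge J\theta)\wedge\Om .
\end{equation}
Since $d^*\omega=-J\theta$, the formulas of \cite{Ga97,LY17} read
\begin{equation}\label{ric}
\Ric^t=\Theta^{(1)}+\tfrac{1-t}2\,dJ\theta,\qquad \fR^{(1)}=(\Ric^0)^{1,1}.
\end{equation}
The Lee form of $e^u\omega$ is $\theta+(n-1)du$, so
\begin{equation}\label{conf}
\Ric^t(e^u\omega)=\Ric^t(\omega)-\tfrac12\big(1+t(n-1)\big)dd^cu .
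\end{equation}

\begin{remark}\label{balanced}
Suppose $\fR^{(1)}(\omega)$ is a Chern-Ricci form. By \eqref{conf}, the same holds for the Gauduchon metric \cite{Ga84} conformal to $\omega$. For that metric $(dJ\theta)^{1,1}$ is $dd^c$-exact, and integrating \eqref{ddc} gives $\theta=0$. So $M$ is balanced; compare \cite{HLY}.
\end{remark}

From now on $n\ge3$, $a$ is a real $1$-form, and
$$c=(da)^{0,2}=\bp a^{0,1}.$$

\subsection{Forms tangent to real hypersurfaces}

Let $\phi$ be a real function with $d\phi\neq0$, and put $\cH=\ker d\phi\cap\ker d^c\phi$. The Levi form is $dd^c\phi|_\cH$. A real $(n-1,n-1)$-form $\Om$ is \emph{tangential} if $d\phi\wedge\Om=0$; then also $d^c\phi\wedge\Om=0$. A tangential form is \emph{$\cH$-positive} if $b\wedge Jb\wedge\Om>0$ whenever $b|_\cH\ne0$. It is \emph{null} if $dd^c\phi\wedge\Om=0$.

Let $\Om$ be null and $\cH$-positive. Differentiating gives $d\phi\wedge d\Om=d^c\phi\wedge d\Om=0$. Hence $d\Om=\theta_\Om\wedge\Om$ for a $1$-form $\theta_\Om$, and $\theta_\Om|_\cH$ is unique. Define
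$$e(\Om)=dJ(\theta_\Om-a)\wedge\Om=dd^c\Om-\theta_\Om\wedge J\theta_\Om\wedge\Om-dJa\wedge\Om .$$
It does not change when $a$ is replaced by $a+d^cf$, and
\begin{equation}\label{econf}
e(e^u\Om)=e^u\big(e(\Om)+dd^cu\wedge\Om\big).
\end{equation}
The operator $u\mapsto dd^cu\wedge\Om$ acts on each level set of $\phi$ separately. For a top-degree form $\mu$ and a level set $S$, we write $\int_S\mu/d\phi$ for the induced integral.

\begin{lemma}\label{fredholm}
Let $S$ be a compact connected level set with nondegenerate Levi form. Suppose $\int_Sdd^cu\wedge\Om/d\phi=0$ for all $u$. If $\int_S\mu/d\phi>0$, then $\mu+dd^cu\wedge\Om>0$ on $S$ for some smooth $u$.
\end{lemma}

\begin{proof}
Locally the operator is a sum of squares of vector fields spanning $\cH$, plus a vector field in $\cH$. By \cite{Ho} it is subelliptic, hence Fredholm of index zero. If $u$ is in its kernel, the hypothesis applied to $u^2$ gives $du|_\cH=0$, so $u$ is constant. The range therefore consists of all forms with integral zero.
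\end{proof}

\begin{definition}\label{def}
A \emph{band} for $a$ is a Morse function $\phi$ on $M$ with $B=\{|\phi|\le4\}\neq\emptyset$, together with a null $\cH$-positive form $\Om_*$ on $B$, such that:
\begin{enumerate}
\item[(B1)] on $B$, $d\phi\ne0$, $dd^c\phi$ is nondegenerate, and the Levi form is nondegenerate and indefinite;
\item[(B2)] at a point where $\pm\phi\geq0$, the form $\mp dd^c\phi$ is positive on some complex line of $\cH$ if $d\phi\neq0$, and on some complex $2$-plane if $d\phi=0$;
\item[(B3)] $e(\Om_*)>0$ on $B$, and $\pm da\wedge\Om_*>0$ on $B\cap\{\pm\phi\ge1\}$;
\item[(B4)] $c(x_0)\ne0$ at some point $x_0$ with $\phi(x_0)=0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{normal}
(1) By (B1) and (B2), $M$ is obtained from $B$ by attaching cells of dimension at least two. So $B$ and the level sets in it are connected.

(2) Let $\nu\neq0$ be a $(1,0)$-vector with $dd^c\phi(X,\bar\nu)=0$ for all $X\in\cH^{1,0}$. Replace $\phi$ by $(1+g)\phi$, where $g$ is small, supported near $x_0$ and zero at $x_0$, and replace $\Om_*$ by a nearby null form. The conditions above are open, while the line $\C\nu(x_0)$ moves through an open set. We may thus assume $\iota_{\bar\nu}c\ne0$ at $x_0$.
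\end{remark}

\subsection{An algebraic correction}

Fix a background metric. Let $\vartheta$ be a real $1$-form without zeros, such that $(d\vartheta)^{1,1}$ has nowhere zero restriction to $\ker\vartheta\cap\ker J\vartheta$. Let $Y$ be the shortest vector field with $\vartheta(Y)=1$. For a real $(2n-1)$-form $E$, let $QE$ be the shortest real $(n-1,n-1)$-form with
$$\vartheta\wedge QE=\vartheta\wedge\iota_YE,\qquad d\vartheta\wedge QE=0 .$$
Such a form exists. Indeed, $\vartheta\wedge{}$ has rank $2n-1$ both on $(n-1,n-1)$-forms and on all $(2n-2)$-forms, and $d\vartheta\wedge{}$ is nonzero on the kernel of the first map. Both $Q$ and $Y$ are smooth functions of $(\vartheta,d\vartheta)$, homogeneous of degree $-1$ in $\vartheta$ and of degree $0$ in $d\vartheta$.

\begin{lemma}\label{algebraic}
If $d\vartheta\wedge\Om=0$ and $E=d_\vartheta\Om$, then $d\vartheta\wedge(\Om+QE)=0$ and
$$d_\vartheta(\Om+QE)=dQE+\iota_YdE .$$
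\end{lemma}

\begin{proof}
We have $d_\vartheta E=0$, that is, $\vartheta\wedge E=dE$. Hence $E-\vartheta\wedge\iota_YE=\iota_YdE$.
\end{proof}

\section{Bands on K\"ahler manifolds}\label{bands}

\begin{theorem}\label{existence}
Let $(M,\omega)$ be a compact K\"ahler manifold with $n\ge3$. If $c\not\equiv0$, then $a+d^cf_*$ admits a band for some function $f_*$.
\end{theorem}

\subsection{Approximately holomorphic sections}

Let $b_2=b_2(M)$, and apply Dirichlet's approximation theorem to harmonic $2$-forms. For infinitely many integers $k$, we get closed real $2$-forms $\omega_k$ with periods in $2\pi\Z$ such that $\omega_k-k\omega$ is $O(k^{-1/b_2})$ in every $C^j$ norm. Let $L$ be a Hermitian line bundle with a unitary connection such that $\sq\nabla^2=\omega_k$. Put
$$\eps=k^{-1/(8nb_2)},\qquad\delta=\eps^{4n}/k .$$
Then $\delta$ is a fixed power of $\eps$, and $k^{-1/2}\le\eps^{4n}$. We write $O_k(x)$ for a tensor that is bounded by a multiple of $x$, together with each of its derivatives, in the metric $k\omega$. Constants do not depend on $k$.

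The bundles $L$ are asymptotically very ample in the sense of \cite[Definition 2.1]{Au}. By \cite[Theorem 1.1]{Au}, there are $\eta_0>0$ and, for large $k$, sections $s$ of $L^{\oplus(n-1)}$ with the following properties: $s=O_k(1)$, $\bp s=O_k(k^{-1/2})$, and $\nabla s$ has a right inverse of norm at most $1/\eta_0$ wherever $|s|\le\eta_0$. The zero set $\Sigma$ of $s$ is a real surface. It is nonempty because $c_1(L)^{n-1}\ne0$.

For $|\sigma|\le5$ put
$$\zeta=-(\sigma+\sq),\qquad \beta=\zeta a^{1,0}+\bar\zeta a^{0,1},\qquad \nabla^\sigma=\nabla-\sq\,\eps^{4n}\beta .$$
The curvature of $\nabla^\sigma$ is
$$\omega_\sigma=\omega_k+\eps^{4n}d\beta=k\omega+O_k(\delta).$$
All objects below are obtained from fixed formulas and linear operators that are smooth in $\sigma$. The estimates hold also for their $\sigma$-derivatives.

\begin{lemma}
There are sections $s_\sigma=s+O_k(k^{-1/2})$ with $\bp_\sigma s_\sigma=O_k(\delta)$.
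\end{lemma}

\begin{proof}
Omit the index $\sigma$ on operators, and let $\Box=\bp\bp^*+\bp^*\bp$ in the metric $k\omega$. The Bochner-Kodaira formula gives $\Box\geq C^{-1}$ on $(0,q)$-forms for $q\ge1$; see \cite[Section 2]{Po}. Hence $\Box^{-1}$ is uniformly bounded on $L^2$ with weight $e^{-\eta\,\mathrm{dist}(\cdot,x)}$, for a small fixed $\eta$ and any $x$. Balls have uniformly polynomial volume growth. Interior elliptic estimates then show that $\Box^{-1}$ maps $O_k(1)$ to $O_k(1)$.

Put $u=\Box^{-1}\bp s=O_k(k^{-1/2})$ and $s_\sigma=s-\bp^*u$. Then $\bp s_\sigma=\bp^*\bp u$. Since $\bp^2$ is a curvature term of size $O_k(\delta)$,
$$\Box\bp u=\bp^2s_\sigma+\bp^*\bp^2u=O_k(\delta).$$
So $\bp u=O_k(\delta)$, and the claim follows.
\end{proof}

Cover $\Sigma$ by $O(k^n)$ balls of a small fixed $k\omega$-radius, with bounded overlap. On each, take a frame $\mathbf e$ of $L$ with $|\mathbf e|\asymp1$, $\mathbf e=O_k(1)$ and $\bp\mathbf e=O_k(k^{-1/2})$ \cite[Lemma 2.3]{Au}. Solving a $\bp$-equation gives holomorphic coordinates $(z,y)\in\C\times\C^{n-1}$ with $s/\mathbf e=y+O_k(k^{-1/2})$. Set $v=y/\eps$. These \emph{stretched charts} $(z,v)$ cover the tube $\{|s|\le R\eps\}$, where $R$ is a large constant.

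In the rest of this section, $O(x)$ refers to all derivatives in the stretched charts. In each chart,
$$|s_\sigma|^2/\eps^2=h(z)|v|^2+O(\eps),\qquad k\omega=\omega_\Sigma+O(\eps),\qquad \omega_\Sigma=-\tfrac12dd^c\log h ,$$
where $h$ and $\omega_\Sigma$ are uniformly positive. The $z$-coordinates of overlapping charts are holomorphic functions of each other up to $O(\eps)$.

Where $s_\sigma\neq0$, let $F$ be the pull-back by $[s_\sigma]$ of the form $dd^c\log|\cdot|$ on $\mathbb P^{n-2}$. Define
\begin{gather*}
\rho=\tfrac12\log\frac{|s_\sigma|^2}{(10+\sigma)\eps^2},\qquad
\Gamma=\sum_{j=0}^{n-2}F^j\wedge\omega_\sigma^{n-2-j},\\
\Xi=\frac{\Im\langle\nabla^\sigma s_\sigma,s_\sigma\rangle}{|s_\sigma|^2}\wedge\Gamma,\qquad G=\rho\,\Gamma^\circ,
\end{gather*}
where $\Gamma^\circ$ is the $(n-2,n-2)$-part of $\Gamma$. The differential of the first factor of $\Xi$ is $F-\omega_\sigma$, and $F^{n-1}=0$. Hence
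\begin{equation}\label{dXi}
d\Xi=-\omega_\sigma^{n-1}.
\end{equation}
If $s_\sigma$ were holomorphic, $\Xi$ would equal $d^cG$. Using $\bp_\sigma s_\sigma=O_k(\delta)$ we find
\begin{equation}\label{XiG}
\begin{aligned}
\Xi-d^cG&=O(\delta/\eps)&&\text{on }\{\eps\le|s|\le R\eps\},\\
|\Xi-d^cG|_{k\omega}&\le C\delta\eps^{-2n}&&\text{on }\{|s|\ge\eps\}.
\end{aligned}
\end{equation}
Up to $O(\eps)$, the complex tangent space of $\{\rho=0\}$ splits into a vertical part, on which $F>0$, and a horizontal line, on which $\omega_\Sigma>0$. The Levi form is $F-\omega_\Sigma+O(\eps)$, and $\Gamma^\circ$ is uniformly positive on this space.

\subsection{Closed forms on hypersurfaces}

\begin{lemma}\label{sweep}
There are a hypersurface $S_\sigma$, which is a graph of size $O(\eps)$ over $\{\rho=0\}$ and bounds a tube $W$ around $\Sigma$, and a real $(n-2,n-2)$-form $G_1=O(\eps)$ near $W$, such that
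$$dd^cG_1=(k\omega)^{n-1}+O(\delta)\ \text{ on }W,\qquad G+G_1=O(\delta)\ \text{ along }S_\sigma .$$
In the second estimate $G+G_1$ is regarded as a section of $\Lambda^{n-2,n-2}M|_{S_\sigma}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\xi=O(\eps)$ be a $(p,q)$-form on the tube with $q\ge2$ and $\bp\xi=O(\delta)$. We claim that $\xi=\bp\eta+O(\delta)$ on a smaller tube, with $\eta=O(\eps)$.

In the $i$-th chart, let $K_i$ be a $\bp$-homotopy operator on a ball in the variable $v$, with $z$ as a parameter. In degree $q\geq2$ every term contains some $d\bar v_j$, so $\bp K_i+K_i\bp=1$ on a smaller ball. Moreover $K_i$ preserves divisibility by $d\bar z$. Take a partition of unity $\chi_i=O_k(1)$. Then $\bp\chi_i$ is a multiple of $d\bar z$ up to $O(\eps)$, and
$$\xi-\bp\sum\chi_iK_i\xi=-\sum\bp\chi_i\wedge K_i\xi+O(\delta).$$
This remainder is divisible by $d\bar z$ up to a relative error $O(\eps)$. Applying the same operation to it therefore gains a factor $\eps$. A fixed number of repetitions proves the claim. The constant $R$ is chosen to allow for the shrinking.

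The form $(k\omega)^{n-1}$ is closed and $O(\eps)$. The radial retraction onto $\Sigma$ gives a real primitive $\xi=O(\eps)$. By the claim, subtracting an exact real form makes $\xi^{n-3,n}=O(\delta)$. Then $\bp\xi^{n-2,n-1}=O(\delta)$, so $\xi^{n-2,n-1}=\bp\eta+O(\delta)$. The form $G_1=\Im\eta$ satisfies the first estimate of the lemma.

\emph{Step 2.} Let $S$ be a graph of size $O(\eps)$ over $\{\rho=0\}$, and let $H=O(\eps^j)$ be a real $(n-2,n-2)$-form along $S$. We claim that
\begin{equation}\label{decomp}
H=G'+u\,\Gamma^\circ+O(\eps^{j+1})\quad\text{along }S,
\end{equation}
where $u$ and $G'$ are real and $O(\eps^j)$, and $dd^cG'=O(\delta)$ within distance $O(\eps)$ of $\{\rho\le0\}$.

By a partition of unity we may work in one chart, provided the support in $z$ is preserved. Because of the error allowed in \eqref{decomp}, we may replace $\rho$, $S$ and $\Gamma^\circ$ by their models. Thus $S=\{h(z)|v|^2=10+\sigma\}$.

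Suppose first that $H=dd^c\rho\wedge y$ on $\cH$, with $y$ real of type $(n-3,n-3)$. Subtract the $(n-2,n-2)$-part of $d(d^c\rho\wedge y)$. What remains vanishes on $\cH$, so along $S$ it equals $\p(\rho b)+\bp(\rho\bar b)$ for some $b$. The forms used here are $dd^c$-closed, and \eqref{decomp} holds with $u=0$. For $n\ge4$ every $H$ is of this kind, by the Lefschetz decomposition for the Levi form.

Let $n=3$. The space $\cH^{1,0}$ is spanned by $Y=\bar v_2\p_{v_1}-\bar v_1\p_{v_2}$ and by the horizontal lift $X$ of $\p_z$. If $H(Y,\bar X)=0$, then on $\cH$ the form $H$ is a combination of $\Gamma^\circ=F+\omega_\Sigma$ and $dd^c\rho=F-\omega_\Sigma$, and we are done. To remove $H(Y,\bar X)$, consider
$$G'=2\Re\big[\p(g\,d\bar z)+\Phi\,(v_2dv_1-v_1dv_2)\wedge d\bar z\big],$$
where $g$ and $\Phi$ are smooth and $\Phi$ is holomorphic in $v$ inside $S$. Then $dd^cG'=0$ inside $S$, and $G'(Y,\bar X)=Yg+|v|^2\Phi$. On the $3$-sphere, $Y$ maps the spherical harmonics of type $(p,q)$ onto those of type $(p-1,q+1)$ for $p\geq1$, with uniformly bounded inverse. The types $(p,0)$ are holomorphic. So $g$ and $\Phi$ can be chosen on each sphere, linearly and continuously in $C^\infty$, to give any value of $G'(Y,\bar X)$. Extend them across $S$ by a bounded extension operator. Then $dd^cG'$ vanishes to infinite order on $S$, so it is $O(\delta)$ within distance $O(\eps)$. This proves \eqref{decomp}.

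\emph{Step 3.} Start with $S=\{\rho=0\}$, where $G+G_1=O(\eps)$. If $H=(G+G_1)|_S=O(\eps^j)$, apply \eqref{decomp}, replace $G_1$ by $G_1-G'$, and move $S$ by $-u$ in the direction of $\rho$. The derivative of $G+G_1$ in this direction is $\Gamma^\circ+O(\eps)$. So the new $H$ is $O(\eps^{j+1})$. After finitely many steps it is $O(\delta)$.
\end{proof}

The hypersurfaces $S_\sigma$ are the level sets $\{\phi=\sigma\}$ of a function
$$\phi=|s_0|^2/\eps^2-10+O(\eps),$$
where the error is supported in $\{\eps\le|s_0|\le5\eps\}$. The model $h|v|^2$ gives (B1), and it gives (B2) on $\{|s_0|\le5\eps\}$. Outside this set, consider the complex subspace on which $\p s_0$ takes values in $\C s_0$. It has dimension at least two, and on it $dd^c\log|s_0|=-k\omega+o(1)$. So (B2) holds everywhere. A small perturbation outside $B$ makes $\phi$ a Morse function.

Call a $(2n-3)$-form $Z$ on $S_\sigma$ \emph{vertical} if $Z=d^c\phi\wedge x$ for some $x$. Its \emph{pure part} is $Z'=d^c\phi\wedge(x|_\cH)^{n-2,n-2}$. For a $2$-form $\gamma$ on $M$ we have $\gamma\wedge Z'=\gamma^{1,1}\wedge Z$ on $S_\sigma$.

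\begin{lemma}\label{Z}
There is a closed real vertical form $Z$ on $S_\sigma$ such that $Z'=d^c\rho\wedge\Gamma^\circ+O(\eps)$, $Z-Z'=O(\delta/\eps)$, and
$$\int_{S_\sigma}c\wedge Z=\delta k^{n-1}\big(\zeta A_0+o(1)\big),\qquad A_0=(n-1)\int_Mc\wedge\bar c\wedge\omega^{n-2}>0 .$$
\end{lemma}

\begin{proof}
The form $\omega_\sigma^{n-1}-dd^cG_1$ is closed and $O(\delta)$ on $W$. By the radial retraction it equals $d\xi$ with $\xi=O(\delta)$. By \eqref{dXi}, the restriction $\tilde Z$ of $\Xi+d^cG_1+\xi$ to $S_\sigma$ is closed.

By Lemma \ref{sweep}, near $S_\sigma$ we have $G+G_1=(\phi-\sigma)\tilde\Gamma+O(\delta)$ with $\tilde\Gamma$ of type $(n-2,n-2)$. So \eqref{XiG} gives
$$\tilde Z=d^c\phi\wedge\tilde\Gamma+O(\delta/\eps),\qquad d^c\phi\wedge\tilde\Gamma=d^c\rho\wedge\Gamma^\circ+O(\eps).$$
As $2n-3\ge n$ and the Levi form is nondegenerate, $\tilde Z|_\cH=dd^c\phi\wedge y$ with $y=O(\delta/\eps)$. Following \cite{Ru}, put $Z=\tilde Z-d(d^c\phi\wedge y)$. This form is closed and vertical, and it satisfies the first two estimates.

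Since $\bp c=0$, the form $dc$ has type $(1,2)$. Therefore
$$dc\wedge d^cG=\sq\,d(dc\wedge G),$$
and likewise for $G_1$. Stokes' theorem on $W$ and on $M\setminus W$ gives
\begin{multline*}
\int_{S_\sigma}c\wedge Z=\int_Mc\wedge\omega_\sigma^{n-1}-\int_{M\setminus W}dc\wedge(\Xi-d^cG)+\int_Wdc\wedge\xi\\
+\int_{S_\sigma}dc\wedge\big(\sq(G+G_1)+d^c\phi\wedge y\big).
\end{multline*}
We have $dc=O_k(k^{-3/2})$. So the last three terms are at most $Ck^{n-3/2}\delta\eps^{-2n}$, which is $o(\delta k^{n-1})$. Finally $c\wedge\omega^{n-1}=0$, $(d\beta)^{2,0}=\zeta\bar c$, and $\omega_k-k\omega$ has size $\eps^{8n}$ in the metric $\omega$. Hence the first term is $\eps^{4n}k^{n-2}(\zeta A_0+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
The forms $d\phi\wedge Z'$ on the hypersurfaces $S_\sigma$ define a smooth $\cH$-positive form $\Om$ on $B$. It is null, because $0=d(d^c\phi\wedge Z)=dd^c\phi\wedge Z$ on $S_\sigma$. As $Z$ is closed, $\int_{S_\sigma}dd^cu\wedge Z'=0$ for all $u$. So Lemma \ref{fredholm} applies, by Remark \ref{normal}(1).

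Put $z_\sigma=\int_{S_\sigma}c\wedge Z$. The integrals of $da\wedge Z$ and $dJa\wedge Z$ vanish, and the $(0,2)$-parts of $da$ and $dJa$ are $c$ and $\sq\,c$. Hence
$$\int_{S_\sigma}da\wedge Z'=-2\Re z_\sigma,\qquad-\int_{S_\sigma}dJa\wedge Z'=-2\Im z_\sigma .$$
Next, $\theta_\Om\wedge Z'=dZ'=d(Z'-Z)$ on $S_\sigma$, so $\theta_\Om|_\cH=O(\delta/\eps)$. Thus
$$\int_{S_\sigma}\theta_\Om\wedge J\theta_\Om\wedge Z'\le Ck^n\delta^2\eps^{-2}=o(\delta k^{n-1}).$$
Also $dd^c\Om=d\phi\wedge d(J\theta_\Om\wedge Z')$ has integral zero on $S_\sigma$. Altogether,
\begin{align*}
\int_{S_\sigma}e(\Om)/d\phi&=2\delta k^{n-1}\big(A_0+o(1)\big),\\
\int_{S_\sigma}da\wedge\Om/d\phi&=2\delta k^{n-1}\big(\sigma A_0+o(1)\big).
\end{align*}

Fix a large $k$. On each $S_\sigma$, Lemma \ref{fredholm} gives $u$ with $e(\Om)+dd^cu\wedge\Om>0$. For $\pm\sigma\ge1$ it also gives $f_*$ with $\pm(da+dd^cf_*)\wedge\Om>0$. These inequalities persist on nearby levels. They are affine in $u$ and $f_*$, and they involve only derivatives along the levels. So we can patch with a partition of unity in the variable $\phi$. By \eqref{econf}, $\Om_*=e^u\Om$ satisfies (B3) for $a+d^cf_*$. Finally (B4) holds because $z_0\ne0$.
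\end{proof}

\section{The Lee form equation on a band}\label{inside}

Let $(\phi,\Om_*)$ be a band for $a$, normalized as in Remark \ref{normal}(2). Put $N=\{|\phi|<2\}$.

\begin{proposition}\label{engine}
Let $a_\lambda\to a$ in $C^\infty(\bar N)$ as the integer $\lambda\to\infty$, and put $\theta=a_\lambda+\lambda d^c\phi$. The following holds for all large $\lambda$. For every real $(2n-1)$-form $E$ with compact support in $N$, there is a smooth real $(n-1,n-1)$-form $\Om$ on $M$ which is positive on $N$, vanishes outside $N$, and satisfies $d_\theta\Om=E$.
\end{proposition}

Constants in this section do not depend on $\lambda$. We fix a background metric and identify top-degree forms with functions. Put $x=4-\phi^2$ and $w=-\chi(\phi)x^{-9}$. Here $\chi$ is even, nondecreasing in $|\phi|$, zero on $[-1,1]$, and equal to $1$ near $\pm2$. Primes denote derivatives in $\phi$, so $\phi w'\le0$. Let
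$$\mu=(\lambda^2+w'^2)^{1/2}\asymp\lambda+x^{-10},\qquad\vartheta=\theta-dw .$$
We write $u\in S^m$ if $|\nabla^ju|\le C_j\mu^{m+j/10}$ on $N$ for all $j$.

\subsection{An approximate solution}

Choose a tangential form $\Psi$ with $dd^c\phi\wedge\Psi>0$, and put
\begin{equation}\label{Omlambda}
\Om_\lambda=\Om_*-\frac{d\theta\wedge\Om_*}{d\theta\wedge\Psi}\,\Psi .
\end{equation}
This form is tangential, $d\theta\wedge\Om_\lambda=0$, and $\Om_\lambda=\Om_*+O(1/\lambda)$ in $C^\infty$.

\begin{lemma}\label{formal}
For each $j\geq2$ and all large $\lambda$, there is a real $(n-1,n-1)$-form $\Om'\in S^0$ with $d_\vartheta\Om'\in S^{-9j/10}$ and $\Om'\ge C^{-1}\mu^{-2}$.
\end{lemma}

\begin{proof}
We have $\vartheta\in S^1$ and $|\vartheta|\asymp\mu$. As $\lambda\to\infty$, the space $\ker\vartheta\cap\ker J\vartheta$ tends uniformly to $\cH$, and $d\vartheta/\lambda\to dd^c\phi$. So Lemma \ref{algebraic} applies, with $Q,Y\in S^{-1}$. The initial error $d_\vartheta\Om_\lambda=d\Om_\lambda-a_\lambda\wedge\Om_\lambda$ lies in $S^0$. After $j$ corrections we have $\Om'$ with
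$$\Om'-\Om_\lambda\in S^{-1},\qquad d\theta\wedge\Om'=0,\qquad d_\vartheta\Om'\in S^{-9j/10}.$$
In particular $\Om'\to\Om_*$ in $C^2$.

Put $h(b)=b\wedge Jb\wedge\Om'$, and define $h_*$ from $\Om_*$ in the same way. As in \eqref{ddc},
$$J\vartheta\wedge\Om'=d^c\Om_*+o(1),\qquad h(\vartheta)=dd^c\Om_*-dJ\vartheta\wedge\Om'+o(1).$$
Now $dJ\vartheta=dJa_\lambda-dd^cw$ and $\lambda\,dd^c\phi\wedge\Om'=-da_\lambda\wedge\Om'$. Hence
$$h(\vartheta)=dd^c\Om_*-dJa\wedge\Om_*-\frac{w'}{\lambda}\,da_\lambda\wedge\Om'+w''h(d\phi)+o(1).$$
The third term on the right, with its sign, is nonnegative by (B3). For the fourth, we have $\mu^2h(d\phi)=h(\vartheta-a_\lambda)=h(\vartheta)+O(1)$ and $w''=o(\mu^2)$. Therefore
$$h(\vartheta)\ge dd^c\Om_*-dJa\wedge\Om_*-o(1).$$

Let $\mathcal F$ be a $J$-invariant complement to the span of $d\phi$ and $d^c\phi$, and choose $\theta_{\Om_*}\in\mathcal F$. For $b\in\mathcal F$, completing the square gives
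$$h(\vartheta+b)\ge e(\Om_*)+h_*(b+\theta_{\Om_*})-o(1)(1+|b|^2)\ge C^{-1}(1+|b|^2).$$
The form $h$ is $J$-invariant, and $\vartheta$, $J\vartheta$, $\mathcal F$ span all covectors. The lower bound follows.
\end{proof}

\subsection{A weighted estimate}

Put $\ell=10(n+6)$ and $w_1=w+\ell\log x$. Define
$$\|E\|_j=\max_{i\le j}\ \sup_N\ \mu^{-i}e^{-w_1}|\nabla^iE| .$$

\begin{lemma}\label{solver}
Let $\lambda$ be large, and let $E$ be a real $(2n-1)$-form on $N$ with all $\|E\|_j$ finite. Then there is a real $(n-1,n-1)$-form $\Om$ with $d_\theta\Om=E$ and
$$|\nabla^j\Om|\le C_j\,\mu^{n+3+j}e^{w_1}\|E\|_{n+3+j}\qquad(j\ge0).$$
\end{lemma}

\begin{proof}
\emph{Step 1: a first-order system.} Split $d+\theta\wedge{}$ by type as $D'+D''$. Put $A=(d\theta)^{1,1}$ and $c_\lambda=(d\theta)^{0,2}$. Then
$$D'^2=\bar c_\lambda,\qquad D''^2=c_\lambda,\qquad D'D''+D''D'=A .$$
Note that $A/\lambda\to dd^c\phi$, while $\bp A$ and $c_\lambda$ stay bounded.

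For a $(1,0)$-form $\gamma$, put $T=D''\gamma+D'\bar\gamma$ and $s=\lambda^{-1}D'\gamma$. Then
\begin{align*}
\lambda D''s-A\wedge\gamma-\bar c_\lambda\wedge\bar\gamma&=-D'T,\\
A\wedge D''\gamma-\lambda c_\lambda\wedge s+\lambda\bar c_\lambda\wedge\bar s+\bp A\wedge\gamma+\bp\bar c_\lambda\wedge\bar\gamma&=D''D'T .
\end{align*}
The second identity is obtained by applying $D''$ to the first.

Now let $u=(\gamma,s)$ be an arbitrary pair of a $(1,0)$-form and a $(2,0)$-form. Let $\cL u$ be the triple formed by $s-\lambda^{-1}D'\gamma$ and by the two left-hand sides above, each divided by $\lambda$. Put $\tilde u=e^{\sq\lambda\phi}u$. Wedging with $dd^c\phi$ is injective on $2$-forms, by (B1) and $n\ge3$. Hence
\begin{equation}\label{dbar}
|\bp\tilde u|\le C(|\tilde u|+|\cL u|).
\end{equation}
Write $\|u\|$ for the $L^2$ norm of $e^{w_1}u$. We shall prove that, for large $\lambda$,
\begin{equation}\label{coercive}
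\|u\|\le C\|\cL u\|\qquad\text{for all }u\in C_c^\infty(N).
\end{equation}

\emph{Step 2: compactness.} The Levi form is indefinite. So near each point of $\p N$ there is a section $X$ of $\cH^{1,0}$ with $\p\bp w_1(X,\bar X)\ge C^{-1}x^{-10}$. We have $Xw_1=0$ and $\p w_1([\bar X,X])=-\p\bp w_1(X,\bar X)$. For a function $g\in C_c^\infty(N)$ supported near that point, integration by parts gives
\begin{multline*}
\|\bar Xg\|^2\ge\|Xg\|^2+2\int\p\bp w_1(X,\bar X)|g|^2e^{2w_1}\\
-C\|g\|\big(\|g\|+\|Xg\|+\|\bp g\|\big).
\end{multline*}
With a partition of unity, this yields $\|x^{-5}\tilde u\|\le C(\|\bp\tilde u\|+\|\tilde u\|)$.

Suppose \eqref{coercive} fails. Then, along a sequence $\lambda\to\infty$, there are $u$ with $\|u\|=1$ and $\|\cL u\|\to0$. By \eqref{dbar}, the forms $\tilde u$ are bounded in $H^1_{\rm loc}$. By the last inequality, no mass escapes to $\p N$. So a subsequence converges to a nonzero limit, again written $(\gamma,s)$. The conjugated terms carry a factor $e^{2\sq\lambda\phi}$ and tend weakly to zero. With $\bp_a=\bp+a^{0,1}\wedge{}$, the limit satisfies
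\begin{equation}\label{limit}
s=-2\sq\,\p\phi\wedge\gamma,\qquad\bp_as=dd^c\phi\wedge\gamma,\qquad dd^c\phi\wedge\bp_a\gamma=c\wedge s .
\end{equation}

\emph{Step 3: the limit vanishes.} The last two equations give $\bp(\gamma,s)=\mathcal A(\gamma,s)$, with $\mathcal A$ smooth and complex linear. So the limit is smooth. On each holomorphic disc it is a holomorphic section of a vector bundle. Since $N$ is connected, it suffices to show that it vanishes near $x_0$.

The first two equations give $\p\phi\wedge\bp_a\gamma=0$. So $\bp_a\gamma=\p\phi\wedge b$ for a $(0,1)$-form $b$. The third then gives
\begin{equation}\label{kill}
\iota_Xdd^c\phi\wedge b=-2\sq\,\gamma(X)\,c\qquad(X\in\cH^{1,0}).
\end{equation}
Contracting with $\bar\nu$, we get $b(\bar\nu)\,\iota_Xdd^c\phi=2\sq\,\gamma(X)\,\iota_{\bar\nu}c$. Taking $X\ne0$ with $\gamma(X)=0$ shows that $b(\bar\nu)=0$. Near $x_0$ we have $\iota_{\bar\nu}c\neq0$, so $\gamma$ vanishes on $\cH^{1,0}$. By \eqref{kill}, $b$ is then proportional to two independent forms, so $b=0$. Hence $c\wedge\gamma=\bp_a^2\gamma=0$, and $\gamma=s=0$ near $x_0$. This contradiction proves \eqref{coercive}.

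\emph{Step 4: duality.} By \eqref{coercive} and the Riesz theorem, there is $v$ with $\|v\|\le C\|E\|_0$ such that
$$\Re\int\langle\cL u,\cL v\rangle e^{2w_1}=\int(\gamma+\bar\gamma)\wedge E\qquad\text{for all }u=(\gamma,s)\in C^\infty_c(N).$$
This is a second-order system for $v$, uniformly elliptic by \eqref{dbar}. On balls of radius comparable to $1/\mu$, rescaled to unit size, its coefficients are bounded with all derivatives. Interior estimates give $|\nabla^jv|\le C_j\mu^{n+j}e^{-w_1}\|E\|_{n+j}$.

Take $u=(\gamma,\lambda^{-1}D'\gamma)$. Then $\cL u=\lambda^{-1}(0,-D'T,D''D'T)$. After integration by parts, the left side above becomes $\int T\wedge\Om$. Here $\Om$ is a real $(n-1,n-1)$-form involving three derivatives of $v$, and it has the stated bounds. Since $\int T\wedge\Om=\int(\gamma+\bar\gamma)\wedge d_\theta\Om$, we obtain $d_\theta\Om=E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{engine}]
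Take $j=3\ell$ in Lemma \ref{formal}. The form $E'=d_\theta(e^w\Om')=e^wd_\vartheta\Om'$ has $\|E'\|_i\le C_i\lambda^{-\ell}$ for all $i$. Lemma \ref{solver} gives $\Om''$ with $d_\theta\Om''=E'$ and
$$|\Om''|\le C\mu^{n+3}x^\ell\lambda^{-\ell}e^w\le C\mu^{-3}e^w .$$
For large $\lambda$, the form $\Om_+=e^w\Om'-\Om''$ therefore satisfies $d_\theta\Om_+=0$ and $\Om_+\ge C^{-1}\mu^{-2}e^w$.

Fix such a $\lambda$. For the given $E$, Lemma \ref{solver} provides a solution bounded by a multiple of $\mu^{-3}e^w$. Adding a large multiple of $\Om_+$ makes it positive. Each derivative of these forms is bounded by $e^w$ times a power of $1/x$, so they extend smoothly by zero.
\end{proof}

\section{The Lee form equation on convex domains}\label{outside}

Let $V=\{\psi\le0\}$ be a compact domain in $M$, where $\psi$ is a Morse function with regular value $0$. Let $\omega$ be a Hermitian metric on $V$ such that
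\begin{equation}\label{convex}
dd^c\psi\wedge\omega^{n-2}>0,\qquad(dd^c\psi)^2\wedge\omega^{n-2}>0 .
\end{equation}
Put $\Om_\infty=d\psi\wedge d^c\psi\wedge\omega^{n-2}$. In this section $\cH$ is defined by $\psi$.

\begin{proposition}\label{fill}
Let $b$ be a real $1$-form on $V$, and let $t_1<t_2<0$. Suppose that, at every point of $\{\psi\ge t_1\}$,
$$d\psi\ne0,\qquad db\wedge\Om_\infty=0,\qquad(db)^{1,1}|_\cH\ne0 .$$
Then there are a smooth function $f$ and a smooth positive form $\Om$ on $V$ with $d\Om=(b+d^cf)\wedge\Om$. The function $f$ can be taken arbitrarily small in $C^\infty(\{\psi\ge t_2\})$.
\end{proposition}

\subsection{Bounded geometry and a homotopy formula}

Let $\tau$ be large, and put
$$p=\tau\psi,\qquad\omega_\tau=\tau\omega+dp\wedge d^cp,\qquad r=\tau^{-1/2}+\operatorname{dist}_\omega(\cdot,\operatorname{Crit}\psi).$$
At a point $x$, take holomorphic coordinates $z$ centered at $x$, with $\p\psi(x)$ a multiple of $dz_n$. Multiply all of them by $\sqrt\tau$, and multiply $z_n$ further by $1+\sqrt\tau|d\psi(x)|$. On the unit balls of these charts, $p-p(x)$, $\tau\omega$ and $\omega_\tau$ are bounded in $C^\infty$, and $\omega_\tau$ is uniformly positive. The boundary of $V$ is uniformly smooth. A fixed $j$-form is $O(\tau^{-j/2})$, and $(\tau\omega)^n\asymp(\tau r^2)^{-1}\omega_\tau^n$.

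Unless stated otherwise, $O(\cdot)$ refers to these charts, and constants do not depend on $\tau$. For a positive function $\varpi$, put
$$\|u\|_{l,\varpi}=\sup_x\ \varpi(x)^{-1}\|u\|_{C^{l,1/2}},$$
where the H\"older norm is taken in the chart at $x$. Call $\varpi$ \emph{slow} if $d\log\varpi$ and its first derivatives are bounded by $1$.

\begin{lemma}\label{homotopy}
There are a constant $m$ and linear operators $P$, $P'$ with the following properties. The operator $P$ maps real $(2n-1)$-forms on $V$ to real $(n-1,n-1)$-forms, and
$$dPE=E-P'dE .$$
For each $l$, both operators are bounded from $\|\cdot\|_{l,\varpi e^{mp}}$ to $\|\cdot\|_{l+1,\varpi e^{mp}}$, uniformly in $\tau$ and in the slow weight $\varpi$.
\end{lemma}

\begin{proof}
By \eqref{convex}, $dd^c\psi$ has at least two positive eigenvalues. So does the real Hessian at each critical point. Choose a Riemannian metric $g$ such that, at those points, the sum of any $2n-1$ eigenvalues of the Hessian is positive. The metric $\tau g+dp^2+(d^cp)^2$ is bounded in $C^\infty$ and uniformly positive in our charts. For this metric, the action of $\operatorname{Hess}p$ on forms of degree at least $2n-1$ is bounded below by $C^{-1}-C|dp|$.

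Let $d_M^*$ be the adjoint of $d$ for the weight $e^{-Mp}$, where $M$ is a constant. The corresponding Laplacian is
$$\Delta_M=\nabla^*\nabla+M\nabla_{\nabla p}+M\operatorname{Hess}p+O(1).$$
We impose the absolute boundary conditions. At an interior maximum of $|u|/(\varpi e^{mp})$, in degree at least $2n-1$,
$$\langle\Delta_Mu,u\rangle\ge\big((M-m)m|dp|^2+M/C-C(m+M|dp|)\big)|u|^2 .$$
Take $M/m$ to be a large constant, and then $m$ large. The right side is then at least $|u|^2$. The boundary conditions give $|\p_\nu|u|^2|\le C|u|^2$ on $\p V$, where $\nu$ is the outer normal. As $p$ increases outward, a positive maximum cannot lie on $\p V$ when $m$ is large.

This maximum principle, the Fredholm alternative and Schauder estimates show that $\Delta_M$ is invertible in these degrees. Its inverse gains two derivatives in our norms and commutes with $d$. So $P'=d_M^*\Delta_M^{-1}$ satisfies $dP'E=E-P'dE$.

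It remains to remove the $(n-2,n)$-part of $P'E$. The operator $\bp_m=e^{-mp}\bp\,e^{mp}$ is the $(0,1)$-part of a unitary connection $\nabla$ with curvature $m\,dd^cp$. By \eqref{convex}, the $\omega_\tau$-trace of $dd^cp$ is at least $C^{-1}$. On $(n-2,n)$-forms, the Bochner formula reads
$$2\,\bp_m\bp_m^*=\nabla^*\nabla+m\operatorname{tr}_{\omega_\tau}dd^cp+O(1)\nabla+O(1),$$
where the last two coefficients do not depend on $m$. For large $m$, the maximum principle for $|u|/\varpi$ inverts this operator with Dirichlet conditions. So we can solve $\bp\zeta=(P'E)^{n-2,n}$, linearly and with a gain of one derivative in our norms. Put $PE=P'E-d(\zeta+\bar\zeta)$.
\end{proof}

We fix this $m$. The form
\begin{align*}
\hat\Om&=m^{-2}dd^c\big(e^{mp}(\tau\omega)^{n-2}\big)\\
&=e^{mp}\big[(dp\wedge d^cp+m^{-1}dd^cp)\wedge(\tau\omega)^{n-2}+O(\tau^{-1/2})\big]
\end{align*}
is closed. By \eqref{convex},
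\begin{equation}\label{model}
\hat\Om\asymp e^{mp}\omega_\tau^{n-1},\qquad\hat\Om\wedge dd^cp\geq C^{-1}e^{mp}\omega_\tau^n .
\end{equation}

\subsection{An approximate solution}

Fix integers $l,N\geq1$. Let $f_\infty$ and $\kappa\in(0,\frac14)$ be given by Lemma \ref{holder}. Cut $f_\infty$ off to its critical value on a ball of radius $\tau^{-1/2}$ around each critical point of $\psi$, and call the result $f_0$. In a fixed metric, $|\nabla^jf_0|\le C_jr^{4\kappa-j}$ for $j\ge1$. Put $\theta_0=b+d^cf_0$. Then
\begin{equation}\label{theta0}
\theta_0=O(\tau^{-2\kappa}),\qquad d\theta_0=O(\tau^{-1}r^{4\kappa-2}).
\end{equation}
Moreover $d\theta_0\wedge\Om_\infty=0$ where $r\ge C\tau^{-1/2}$. The other terms of $\hat\Om$ gain a factor $(\tau r^2)^{-1/2}$ when wedged with $d\theta_0$. As $\tau r^2\geq1$, it follows that
\begin{equation}\label{source}
|\hat\Om\wedge d\theta_0|\le C\tau^{-1-\kappa}r^{2\kappa-2}e^{mp}.
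\end{equation}

On $\{\psi\ge t_1\}$ we have $f_0=0$. There we apply Lemma \ref{algebraic} repeatedly, with $\vartheta=b-m\tau\,d\psi$, starting from $\Om_\infty$. In fixed $C^\infty$ norms, we obtain $\Om'=\Om_\infty+O(\tau^{-1})$ with $db\wedge\Om'=0$ and $d_\vartheta\Om'=O(\tau^{-N-n-1})$.

Put $H=\Om'-\tau^{-n}e^{-mp}\hat\Om$. In fixed norms $H=O(\tau^{-1})$. Subtract the equations satisfied by the two terms of $H$ and wedge with $d^c\psi$. Since $d^c\psi\wedge\Om_\infty=0$, we get $d\psi\wedge d^c\psi\wedge H=O(\tau^{-2})$ in fixed norms. In our charts $d\psi=O(\tau^{-1})$, so these two bounds give $\tau^nH=O(\tau^{-1/2})$.

Choose $t_1<t'<t_2$, and patch $\tau^ne^{mp}\Om'$ to $\hat\Om$ by a cutoff function of $\psi$. We obtain $\Om_0=\hat\Om+O(\tau^{-1/2})e^{mp}$ on $V$. It satisfies \eqref{model} and \eqref{source}, and
\begin{equation}\label{error}
\begin{aligned}
d_{\theta_0}\Om_0&=O(\tau^{-2\kappa})e^{mp}&&\text{on }V,\\
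d_{\theta_0}\Om_0&=O(\tau^{-N-1})e^{mp},\quad \Om_0\wedge d\theta_0=0&&\text{on }\{\psi\ge t'\}.
\end{aligned}
\end{equation}

\subsection{The exact solution}

\begin{proof}[Proof of Proposition \ref{fill}]
Let $\psi_i$ be the critical values of $\psi$. Let $\chi$ be nondecreasing, equal to $0$ on a neighborhood of $(-\infty,t']$ and to $1$ on a neighborhood of $[t_2,0]$. For constants $\Lambda,K\geq1$, put
\begin{gather*}
q(t)=\sum_i\big((t-\psi_i)^2+\Lambda^2\tau^{-2}\big)^{(\kappa-1)/2},\\
\varpi=\tau^{-\kappa-N\chi(\psi)}\exp\Big(K\int_\psi^0q(t)\,dt\Big).
\end{gather*}
We choose $\Lambda$, then $K$, then $\tau$. The constants $C$ below do not depend on $K$. We have
$$C^{-1}r^{2\kappa-2}\le q(\psi)\le C\tau^{1-\kappa},\qquad|q'|\le\tau q/\Lambda,\qquad\int q\le C .$$
So $\varpi$ is slow and $\sup\varpi\to0$ as $\tau\to\infty$.

Let $\|u\|_{l+1,\varpi}\le1$ and $\theta=\theta_0+d^cu$. Since $\theta$ is small, a Neumann series solves
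\begin{equation}\label{fixed}
\Om=\Om_0+P(\theta\wedge\Om-d\Om_0).
\end{equation}
By \eqref{error}, $\|\Om-\Om_0\|_{l+1,\varpi e^{mp}}\le C$. So $\Om$ satisfies \eqref{model}. Now solve the Dirichlet problem
\begin{equation}\label{scalar}
\Om\wedge(d\theta_0+dd^cu_1)=0,\qquad u_1|_{\p V}=0 .
\end{equation}
By \eqref{theta0}, \eqref{source} and \eqref{error},
$$|\Om\wedge d\theta_0|\le C\tau^{-1}q\,\varpi e^{mp},\qquad\|\Om\wedge d\theta_0\|_{l,\varpi e^{mp}}=o(1).$$

Write $\varpi=e^{\ell(p)}$. Then
$$-\ell'\ge Kq/\tau,\qquad|\ell''|+\ell'^2\le(\Lambda^{-1}+o(1))|\ell'| .$$
If $\Lambda$ is large, \eqref{model} gives
$$-\Om\wedge dd^c\varpi\ge C^{-1}K\tau^{-1}q\,\varpi e^{mp}\,\omega_\tau^n .$$
The maximum principle yields $|u_1|\le C\varpi/K$. Schauder estimates then give $\|u_1\|_{l+2,\varpi}\le C/K+o(1)$. For large $K$ and $\tau$, the map $u\mapsto u_1$ is thus a continuous compact self-map of the unit ball. By Schauder's theorem it has a fixed point $u$. Equations \eqref{fixed} and \eqref{scalar} gain regularity, so $u$ and $\Om$ are smooth.

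At the fixed point $d\theta\wedge\Om=0$. Put $E=d_\theta\Om$. By Lemma \ref{homotopy} and \eqref{fixed},
$$E=-P'd(\theta\wedge\Om)=P'(\theta\wedge E).$$
Since $\theta$ is small, $E=0$. So $f=f_0+u$ solves the equation. On $\{\psi\ge t_2\}$ we have $f=u$, and its $C^l$ norm in a fixed metric is $O(\tau^{l-N})$. It remains to take $N>l$, with $l$ as large as we wish.
\end{proof}

\section{The range of the Ricci curvatures}\label{proofs}

The next statement does not require a K\"ahler metric.

\begin{theorem}\label{criterion}
Let $M$ be a compact complex manifold of dimension $n\ge3$. If $a$ admits a band, then $a+d^cf$ is the Lee form of a Hermitian metric for some $f$.
\end{theorem}

\begin{proof}
Let $\lambda$ be a large integer and $b=a+\lambda d^c\phi$. Define $\Om_\lambda$ on $B$ by \eqref{Omlambda}, with $b$ in place of $\theta$. Consider $V_+=\{\phi\ge1\}$. On $B\cap V_+$, (B3) gives
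$$-dd^c\phi\wedge\Om_\lambda=\lambda^{-1}da\wedge\Om_\lambda>0 .$$

We choose a metric $\omega$ on $V_+$. By (B2), near each critical point we can arrange that the first two elementary symmetric functions of the eigenvalues of $-dd^c\phi$ are positive. Away from the critical points, the $\cH$-positive forms $\Om$ with $-dd^c\phi\wedge\Om>0$ form nonempty convex sets. Each of them equals $d\phi\wedge d^c\phi\wedge\omega^{n-2}$ for a unique metric on $\cH$. Patching, we get $\omega$ on $V_+$ with
\begin{gather*}
-dd^c\phi\wedge d\phi\wedge d^c\phi\wedge\omega^{n-2}>0\quad\text{where }d\phi\neq0,\\
d\phi\wedge d^c\phi\wedge\omega^{n-2}=\Om_\lambda\quad\text{on }\{1\le\phi\le3\}.
\end{gather*}
Put $\psi=e^{-K\phi}-e^{-K}$. For large $K$, the first two elementary symmetric functions of $dd^c\psi$ are positive on all of $V_+$, and this implies \eqref{convex}. The hypotheses of Proposition \ref{fill} hold on $\{1\le\phi\le3\}$. The same construction applies to $V_-=\{\phi\le-1\}$.

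We obtain positive forms $\Om_\pm$ and functions $f_\pm$ on $V_\pm$ with $d\Om_\pm=(b+d^cf_\pm)\wedge\Om_\pm$. We may make $f_\pm$ as small as we like on $\{1\le\pm\phi\le2\}$. Cut them off to a function $f_\lambda$ on $M$ that equals $f_\pm$ on $\{\pm\phi\ge\frac43\}$, in such a way that $f_\lambda\to0$ in $C^\infty(\{|\phi|\le2\})$. Then Proposition \ref{engine} applies to $a_\lambda=a+d^cf_\lambda$. Fix a large $\lambda$, and put $\theta=a+d^c(\lambda\phi+f_\lambda)$.

Cut off $\Om_\pm$ to a semipositive form $\Om_1$ on $M$ that vanishes on $\{|\phi|\le\frac43\}$ and equals $\Om_\pm$ on $\{\pm\phi\ge\frac53\}$. Then $d_\theta\Om_1$ has compact support in $\{|\phi|<2\}$. Proposition \ref{engine} gives a form $\Om_2$, positive on this set and zero outside it, with $d_\theta\Om_2=-d_\theta\Om_1$. So $\Om_1+\Om_2$ is positive on $M$ and $d_\theta$-closed. It is the $(n-1)$-st power of a Hermitian metric with Lee form $\theta$.
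\end{proof}

\begin{proof}[Proof of Theorem \ref{lee}]
If $c\not\equiv0$, then (1) holds by Theorems \ref{existence} and \ref{criterion}.

Suppose $c\equiv0$. By K\"ahler Hodge theory,
\begin{equation}\label{hodge}
a=a_0+du+d^cf_0,\qquad da_0=dJa_0=0,
\end{equation}
where $a_0$ is harmonic. Condition (2) says that $a_0=0$. In that case a conformally K\"ahler metric has Lee form $du$, and (1) holds.

Conversely, let $\theta=a_0+du+d^cf_1$ be the Lee form of $\omega$. Then $dd^cf_1\wedge\omega^{n-1}=d\theta\wedge\omega^{n-1}=0$, so $f_1$ is constant. After a conformal change, $\omega$ is Gauduchon and $dJ\theta$ is $dd^c$-exact. Integrating \eqref{ddc} gives $\theta=0$. Hence $a_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
Fix a K\"ahler metric $\omega_0$. Since $t\neq1$, the given form can be written as $\Theta^{(1)}(\omega_0)+\frac{1-t}2dJa$ for a real $1$-form $a$.

If $c\not\equiv0$, Theorem \ref{lee} gives a metric $\omega$ with Lee form $\theta=a+d^cf$, and then $dJ\theta=dJa$. If $c\equiv0$, then $dJa$ is $dd^c$-exact by \eqref{hodge}, and we take $\omega=\omega_0$. In both cases, \eqref{ric} shows that $\Ric^t(\omega)$ differs from the given form by a $dd^c$-exact form. Since $1+t(n-1)\ne0$, a conformal change \eqref{conf} removes the difference.
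\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Theorem \ref{LY}. Conversely, a real representative of $c_1^{AC}(M)$ has the form $\eta=\Theta^{(1)}(\omega_0)+\p\gamma+\bp\bar\gamma$ for a $(0,1)$-form $\gamma$. By Theorem \ref{ricci} with $t=0$, there is a metric $\omega$ with
$$\Ric^0(\omega)=\Theta^{(1)}(\omega_0)+d(\gamma+\bar\gamma).$$
Taking $(1,1)$-parts gives $\fR^{(1)}(\omega)=\eta$.
\end{proof}

\section{Appendix: a degenerate parabolic equation}\label{appendix}

We keep the hypotheses of Proposition \ref{fill}. Let $V^*$ be the complement in $V$ of the critical points of $\psi$, and let $r_0$ be the distance to those points.

\begin{lemma}\label{holder}
There is a continuous function $f_\infty$ on $V$, smooth on $V^*$ and zero on $\{\psi\ge t_1\}$, such that
$$(db+dd^cf_\infty)\wedge\Om_\infty=0\qquad\text{on }V^* .$$
For some $\kappa\in(0,\frac14)$, it satisfies $|\nabla^jf_\infty|\le C_jr_0^{4\kappa-j}$ for all $j\ge1$.
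\end{lemma}

\begin{proof}
Put $Lf=dd^cf\wedge\Om_\infty/(|d\psi|^2\omega^n)$. The equation reads $Lf=g$, with $g$ bounded. Locally $L=\sum X_i^2+X_0$, where the $X_i$ span $\cH$. By \eqref{convex}, $X_0\psi=L\psi\ge C^{-1}$. In particular the Levi form is nonzero, so the $X_i$ and their brackets span the tangent spaces of the level sets. Thus $L$ is hypoelliptic on $V^*$ \cite{Ho}.

For $\eta>0$, solve $dd^cf_\eta\wedge(\Om_\infty+\eta\,\omega^{n-1})=-db\wedge\Om_\infty$ with zero boundary values. The maximum principle gives $|f_\eta|\le-C\psi$. A weak limit $f$ as $\eta\to0$ obeys the same bound and solves $Lf=g$. It is smooth in the interior of $V^*$.

On $\{\psi\ge t_1\}$ we have $Lf=0$. Suppose that $f+\eta\psi$ has a positive maximum on this set for some $\eta>0$. At that point $df=\alpha\,d\psi$ with $\alpha\le-\eta$, and $Lf\le\alpha L\psi<0$. This is a contradiction. The same argument applies to $-f$, so $f=0$ on this set.

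Near a critical point, take Morse coordinates $(x,y)$ in which $\psi$ equals $|x|^2-|y|^2$ plus a constant. There are at least two variables $x$. Let $B_r$ be the punctured ball of radius $r$, and let $O_r=\osc_{B_r}f$. In holomorphic coordinates $\log|z|$ is plurisubharmonic, so $L\log|z|\ge0$. The puncture can therefore be ignored in the maximum principle, and
\begin{equation}\label{osc}
O_r\le\osc_{\p B_r}f+Cr^2,
\end{equation}
where $\p B_r$ denotes the outer sphere.

We claim that $O_r\le\gamma O_{2r}+r$ for some $\gamma<1$ and all small $r$. Otherwise there are $r_j\to0$ with $O_{r_j}>(1-1/j)O_{2r_j}+r_j$. Rescale $B_{2r_j}$ to $B_2$, and normalize $f$ to have infimum $0$ and supremum $1$ there. The right-hand sides tend to zero. The operators converge smoothly on compact subsets of $B_2$ to an operator $L_0$ of the same kind, so the hypoelliptic estimates are uniform. A subsequence converges locally smoothly to a function $u$ with $L_0u=0$ and $0\le u\le1$. By \eqref{osc}, $u$ takes both values $0$ and $1$ on $\p B_1$.

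By the strong maximum principle \cite{Bo,Hi}, an interior maximum or minimum propagates along the fields $X_i$ and forward along $X_0$. It therefore propagates along connected level sets of $|x|^2-|y|^2$, and along paths on which this function increases. Every point of $\p B_1$ is joined by such a path in $B_2$ to the set $\{|x|^2-|y|^2=1\}\cap B_2$; it suffices to increase $|x|$. This set is connected. So $u$ equals both $0$ and $1$ on it, which is absurd. The claim is proved.

Iterating the claim gives $O_r\le Cr^{4\kappa}$ for some $\kappa\in(0,\frac14)$. So $f$ extends continuously to the critical points. The hypoelliptic estimates on rescaled annuli give the bounds on its derivatives.
\end{proof}

\end{document}
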